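\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathds 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\m}{\mathsf m}
\newcommand{\zc}{z_{\rm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Gibbsianness and non-Gibbsianness of the\\ Mat\'ern Type-II hardcore process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Mat\'ern Type-II hardcore process in $\R^d$. It is the image of an independently marked Poisson process of intensity $z$ under the map which keeps a point if its mark is the smallest one within unit distance.

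We prove that this process has a Gibbs-non-Gibbs transition in every dimension $d\ge2$. With $b$ the volume of the unit ball, it has an exponentially quasilocal specification for $bz\le 1/2$, and no quasilocal specification for $z\ge \zc$, where $\zc$ is finite and $b\zc\to1$ as $d\to\infty$. The condition $z<\zc$ is equivalent both to local stability and to continuity of the conditional probabilities at the empty configuration, and the decay rate of the hole probability is non-analytic at $\zc$. The proofs use a correlation-decay recursion, a multiscale construction, and a surgery on chains of ordered marks.
\end{abstract}

\section{Introduction}\label{Sec_Intro}
Dependent thinning is the most direct way of turning a Poisson process into a model of particles that keep their distance. The standard examples are due to Mat\'ern~\cite{Ma86}. His Type-I rule deletes every point which has another point within distance one. His Type-II rule first attaches independent marks, and deletes a point only if such a competitor has a smaller mark. The Type-II process is a basic model of stochastic geometry, used for instance for the simultaneous transmitters of a wireless network~\cite{Ha11}. The other standard way to obtain a hardcore process is to write down a Gibbs model, that is, to prescribe conditional probabilities. One would like to know whether the first construction is a special case of the second.

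Local maps can destroy the quasilocality of conditional probabilities, see van Enter, Fern\'andez and Sokal~\cite{EFS93}. For thinnings, this phenomenon has been studied on the lattice. Engler, Jahnel and K\"ulske~\cite{EJK22} proved that the lattice version of the Type-I process is Gibbs at small and at large density. Jahnel and K\"ulske~\cite{JK23} showed that the complementary thinning, which removes the isolated sites, is Gibbs at small and non-Gibbs at large density, see also~\cite{HKS23,KS25} for trees and for the line. Whether that transition is sharp is asked in~\cite[Table~1]{EJK22}. A framework for Gibbs-non-Gibbs transitions of point processes was set up in~\cite{JK17}. For the Type-II process, finite-volume densities have been considered in~\cite{Da16}, but we know of no result on its conditional probabilities in infinite volume.

In this paper we work directly in Euclidean space and show that the Type-II process is Gibbs at low intensity and non-Gibbs at high intensity, in every dimension $d\ge2$. We also identify the exact intensity $\zc$ at which the empty configuration becomes an essential discontinuity. At the same intensity the process ceases to have a bounded conditional intensity, a standard assumption in spatial statistics~\cite{MW04}. In high dimensions this happens as soon as a typical point has slightly more than one competitor on average. Table~\ref{table1} summarizes the results.

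\begin{table}[ht]
\centering
\caption{The Type-II process at Poisson intensity $z$.}\label{table1}
\begin{tabular}{c|c|c|c}
range of $z$ & locally stable & empty configuration & Gibbs property\\ \hline
$0<z\le 1/(2b)$ & yes & good & Gibbs\\
$1/(2b)<z<\zc$ & yes & good & open, Sec.~\ref{Sec_Mid}\\
$\zc\le z\le\infty$ & no & bad & non-Gibbs
\end{tabular}
\end{table}

In~\cite{JK23} the discontinuity comes from a hidden breaking of translation symmetry. Here the cause is different. Read the marks as times. If the thinned process has a large hole, then every Poisson point in the hole has an earlier neighbor, and so it is joined to the outside by a chain of decreasing times. Below $\zc$, the likeliest way to achieve this is to leave the hole empty. Above $\zc$, it is likelier to fill the hole with trees of points that are fed from the boundary. One additional retained point then shortens the chains. The resulting gain is exponential in its distance from the boundary, and we show that quasilocality does not allow this.

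Several of our tools have precedents. The two-layer point of view is that of~\cite{EFS93,EJK22}. The low-intensity recursion follows the method of Weitz~\cite{We06} and its continuum form due to Michelen and Perkins~\cite{MP23}. The factorial bound for ordered chains is familiar from random sequential adsorption~\cite{Pe01}. Early backbones appear in the work of Burdzy and Pal~\cite{BP20} on labelings with a single peak, and hierarchical trees with many growth histories in that of Bouch~\cite{Bo15}. The projection to two coordinates in high dimensions is borrowed from Penrose~\cite{Pe96}.

Section~\ref{Sec_Setting} contains the definitions and the main theorem, and Section~\ref{Sec_Strategy} reduces the theorem to four propositions. Section~\ref{Sec_Supp} gives a criterion for bounding $\zc$ and describes what remains open. All proofs are in Section~\ref{Sec_Proofs}.

\section{Setting and main results}\label{Sec_Setting}
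Let $d\ge2$. We write $B(x,r)$ for closed Euclidean balls, $B_x:=B(x,1)$ and $b:=|B_0|$. A marked point $v=(y,s)$ has a \emph{location} $y\in\R^d$ and a \emph{time} $s\ge0$. Two points are \emph{neighbors} if their locations are at distance at most one. A point of a configuration is a \emph{root} if it has no earlier neighbor, and the thinning map $T$ assigns to a configuration the set of locations of its roots.

For $z\in(0,\infty]$, let $\Pi_z$ be the Poisson process on $\R^d\times[0,z)$ with Lebesgue intensity. The \emph{Mat\'ern Type-II process} $\mu'_z$ is the law of $T(\Pi_z)$. For finite $z$, the locations of $\Pi_z$ form a Poisson process of intensity $z$ and the times are i.i.d.\ marks, so this is the usual definition. The case $z=\infty$ is the saturated process. The measure $\mu'_z$ is invariant under isometries and lives on the space $\Omega'$ of subsets of $\R^d$ in which all distances exceed one. We write $\FF_\Lambda$ for the events depending on the restriction $\omega'_\Lambda$ to $\Lambda$.

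A \emph{specification} for $\mu'_z$ is a proper and consistent family of probability kernels $\gamma'_\Lambda$ on $\Omega'$, indexed by the bounded Borel sets, such that $\gamma'_\Lambda$ is a version of $\mu'_z(\,\cdot\,|\FF_{\Lambda^c})$. It is \emph{quasilocal} if, for all $\Lambda$, $A\in\FF_\Lambda$ and $\omega'\in\Omega'$,
$$
\sup\big\{|\gamma'_\Lambda(A|\eta')-\gamma'_\Lambda(A|\omega')|\colon \eta'=\omega'\text{ on }B(0,r)\big\}\to0\qquad\text{as }r\to\infty.
$$
As in~\cite{EJK22,JK17}, we call $\mu'_z$ \emph{Gibbs} if it has a quasilocal specification.

We call the empty configuration \emph{good} if, for all $\Lambda$ and $A\in\FF_\Lambda$, there is a number $\beta$ with
\begin{equation}\label{eq_good}
\operatorname*{ess\,sup}_{\omega'\colon \omega'\cap B(0,r)\subset\Lambda}\big|\mu'_z(A|\FF_{\Lambda^c})(\omega')-\beta\big|\to0\qquad\text{as }r\to\infty,
\end{equation}
and \emph{bad} otherwise. If it is bad, then every specification is discontinuous there, and $\mu'_z$ is not Gibbs.

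The process is \emph{locally stable} if it has a bounded Papangelou conditional intensity, that is, if for some $K<\infty$ and all measurable $h\ge0$,
\begin{equation}\label{eq_stable}
\int\sum_{x\in\omega'}h(x,\omega'\setminus\{x\})\,\mu'_z(\dd\omega')\le K\iint h(x,\omega')\,\dd x\,\mu'_z(\dd\omega').
\end{equation}
Finally, for finite $z$ we define the \emph{hole exponent}
$$
\psi(z):=-\lim_{r\to\infty}(2r)^{-d}\log\mu'_z\big(\text{no point in }[-r,r]^d\big).
$$
The limit exists by subadditivity, since the restrictions of $\mu'_z$ to sets at distance larger than two are independent. Clearly $\psi(z)\le z$.

\begin{thm}[Gibbs-non-Gibbs transition]\label{thm_main}
For every $d\ge2$ there exists $\zc=\zc(d)\in(0,\infty)$ such that the following holds.
\begin{enumerate}
\item[(i)] If $bz\le1/2$, then $\mu'_z$ is Gibbs.
\item[(ii)] For $z\in(0,\infty]$ the following are equivalent: $z<\zc$; the process $\mu'_z$ is locally stable; the empty configuration is good. In particular, $\mu'_z$ is not Gibbs for any $z\in[\zc,\infty]$.
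\item[(iii)] We have $\psi(z)=z$ for $z\le\zc$ and $\psi(z)<z$ for $\zc<z<\infty$.
\end{enumerate}
\end{thm}

The proof shows that, for $z\ge\zc$, \eqref{eq_good} already fails for a ball of radius $1/2$. The threshold can be located asymptotically.

\begin{prop}\label{prop_dim}
We have $b\zc\ge1$ for all $d\ge 2$, and $b\zc\to1$ as $d\to\infty$.
\end{prop}

\section{Strategy of proof}\label{Sec_Strategy}
We call $\Pi_z$ the \emph{first layer} and $T(\Pi_z)$ the \emph{second layer}. Conditioning on the second layer prescribes the locations of the roots. All other first-layer points are then constrained to have an earlier neighbor, so they form trees growing from the roots. The threshold $\zc$ is the intensity at which the total weight of a single such tree diverges.

\subsection{Transformation into a first-layer constraint model}
The \emph{weight} of a set $E$ of finite configurations is
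$$
\m(E):=\sum_{n\ge0}\frac1{n!}\int\one\big\{\{v_1,\dots,v_n\}\in E\big\}\,\dd v_1\cdots\dd v_n .
$$
We use the same symbol for unmarked configurations, and we ignore the null set on which two times coincide. The Poisson process in a set $H$ of finite volume has law $\e^{-|H|}\m$. We use the identity
\begin{equation}\label{eq_split}
\int\sum_{\eta_1\subset\eta}f(\eta_1,\eta\setminus\eta_1)\,\m(\dd\eta)=\iint f(\eta_1,\eta_2)\,\m(\dd\eta_1)\,\m(\dd\eta_2),\qquad f\ge0,
\end{equation}
which contains the Mecke formula, in two ways. If every configuration in $E$ can be split into pieces of prescribed types, then $\m(E)$ is at most the product, or iterated integral, of the weights of these types. If the pieces lie in prescribed disjoint regions of space-time, then the set of their unions has exactly this weight.

The \emph{parent} of a non-root is its earliest neighbor. This defines ancestors, descendants and generations. A \emph{line of descent} is a sequence of points, each the parent of the next. When we pass to a subconfiguration, roots remain roots, and a point whose parent is still present keeps this parent. In particular, deleting a point together with its descendants does not change the genealogy of the remaining points.

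A finite configuration $\eta$ is a \emph{cluster} of $v\notin\eta$ if $v$ is the only root of $\eta\cup\{v\}$. Its \emph{height} is the number of generations below $v$. The descendants of any point form a cluster of that point. We define
\begin{itemize}
\item $G(t)$, the weight of all clusters of $(0,0)$ in $\R^d\times(0,t]$,
\item $\phi_k(t)$, the weight of those of height exactly $k$, and
\item $F_r(t)$, the weight of those located in $B(0,r)$.
\end{itemize}
Being a cluster depends only on the order of the times. So these functions are power series in $t$ with non-negative coefficients, and $\phi_k(t)\le F_k(t)\le\e^{t|B(0,k)|}$. We write $G(t)=\sum_ng_nt^n$ and set
$$
\zc:=\sup\{t\colon G(t)<\infty\}.
$$

\begin{lem}\label{lem_G}
\begin{enumerate}
\item[(a)] If $bt<1$, then $G(t)\le1/(1-bt)$. In particular $b\zc\ge1$.
\item[(b)] For all $t$ and $k$ we have $\sum_{j\ge k}\phi_j(t)\le G(t)^{k+1}(bt)^k/k!$.
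\item[(c)] If $G(t)<\infty$, then $t<\zc$.
\end{enumerate}
\end{lem}

For a bounded Borel set $V$, let $V^+$ be the set of locations at distance at most one from $V$. The second layer in $V$ is determined by the first layer in $V^+$. For finite $z$, by~\eqref{eq_split}, its density with respect to $\m$ is
\begin{equation}\label{eq_j}
j_V(\xi)=\e^{-z|V^+|}\int_{[0,z]^\xi}\m\big(\eta\subset V^+\times[0,z]\colon \eta\text{ is feasible for }(\xi,s)\big)\,\dd s .
\end{equation}
Here $(\xi,s)$ is the configuration $\xi$ equipped with the times $s$, and \emph{feasible} means that the roots of $\eta\cup(\xi,s)$ located in $V$ are exactly the points of $(\xi,s)$. Note that $j_V(\xi)>0$ for all $\xi\in\Omega'$ with $\xi\subset V$. The conditional law in $\Lambda\subset V$, given $\zeta$ in $V\setminus\Lambda$, is proportional to $j_V(\xi\cup\zeta)\,\m(\dd\xi)$. We prove the following four statements.

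\begin{prop}[Low-intensity Gibbsianness]\label{prop_low}
For $bz\le1/2$, the process $\mu'_z$ has a specification $\gamma'$ such that $\gamma'_\Lambda(\cdot|\omega')$ and $\gamma'_\Lambda(\cdot|\eta')$ differ on $\FF_\Lambda$ by at most $C_\Lambda\,0.9^{r/2}$ whenever $\omega'$ and $\eta'$ agree within distance $r$ of $\Lambda$.
\end{prop}

\begin{prop}[Subcritical regularity]\label{prop_sub}
For $z<\zc$, the process $\mu'_z$ is locally stable, the empty configuration is good, and $\psi(z)=z$.
\end{prop}

\begin{prop}[Regularity forces subcriticality]\label{prop_conv}
Let $z\in(0,\infty]$. If $\mu'_z$ is locally stable, or if the empty configuration is good, then $z<\infty$ and $G(z)<\infty$.
\end{prop}

\begin{prop}[Condensation]\label{prop_cond}
We have $\zc<\infty$, and $\psi(z)<z$ for $\zc<z<\infty$.
\end{prop}

Together with Lemma~\ref{lem_G}(a) and (c), these give Theorem~\ref{thm_main}, except for the value of $\psi(\zc)$. But $T(\Pi_z)$ increases with $z$, so $\psi$ is non-decreasing, and hence $\psi(\zc)=\zc$.

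The central step is Proposition~\ref{prop_conv}. Regularity implies that placing one retained point at depth $r$ inside a hole gains at most a factor $\e^{o(r)}$, up to powers of the size of the hole. On the other hand, a long line of descent can be cut, and a segment of $\ell$ of its points can be moved to earlier times. This creates one new root and gains a factor $2^\ell$. We choose the segment so that $\ell$ is comparable to its depth. Comparing the two bounds shows that long lines of descent are rare.

\section{Finite-size bounds and the intermediate regime}\label{Sec_Supp}
\subsection{A finite-size criterion}
Throughout the paper we fix the length $\kappa:=1/(2\sqrt d)$. For $\nu\in\{2,d\}$, let $\pr$ be the projection to the first $\nu$ coordinates. For an integer $R\ge2$, let $F^{(\nu)}(R,t)$ be the weight of the clusters of $(0,0)$ in $\R^d\times(0,t]$ all of whose locations satisfy $\|\pr y\|_\infty\le\kappa(R-1)$. We put $p_d:=\kappa^d/b$, and $p_2:=1/(8\pi\e)$ if $d>2$.

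\begin{prop}\label{prop_crit}
Let $0<b\delta\le1$ and suppose that, for some $R$ and $t$,
\begin{equation}\label{eq_crit}
\log F^{(\nu)}(R,t)>2R\log\frac{8R}{p_\nu b\delta}.
\end{equation}
Then $\zc\le t+\delta$. If $\nu=d$, then also $\psi(t+\delta)<t+\delta$.
\end{prop}

The right-hand side of~\eqref{eq_crit} is the cost per box of a backbone that supplies every box with an early point. The case $\nu=d$ gives Proposition~\ref{prop_cond}. For $\nu=2$ the constants do not depend on the dimension, and this gives Proposition~\ref{prop_dim}.

\subsection{The intermediate regime}\label{Sec_Mid}
For $1/(2b)<z<\zc$ we prove local stability and continuity at the empty configuration, but not quasilocality at all configurations. A suitably arranged infinite set of roots might cause another hidden phase transition, in which neighboring trees compete for space, and our results do not exclude this. So $\zc$ is a sharp threshold for the properties in Theorem~\ref{thm_main}(ii) and (iii). The intensity at which the Gibbs property is first lost lies in $[1/(2b),\zc]$, and the ratio of these two bounds tends to two as $d\to\infty$.

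The condensation is specific to the Type-II rule. Deleting an isolated point does not change which other points are isolated, so the Type-I process satisfies~\eqref{eq_stable} with $K=z$ at every intensity.

\section{Proofs}\label{Sec_Proofs}
\subsection{Proof of Lemma~\ref{lem_G}}
(a) List the points of a cluster by increasing time. The $i$-th location lies in a union of $i$ unit balls, and $n$ ordered times have volume $t^n/n!$. Hence $g_n\le b^n$.

(b) A cluster of height at least $k$ contains a line of descent $(0,0)=v_0,v_1,\dots,v_k$. Cutting the edges of this line splits the other points into clusters of $v_0,\dots,v_k$, each of weight at most $G(t)$. The locations on the line contribute at most $b^k$, and its times contribute $t^k/k!$.

(c) By (b), there is $k\ge1$ with $t|B(0,k+1)|\phi_k(t)<1/\e$. By continuity this remains true for some $t'>t$. Take a cluster with times in $(0,t']$. As long as its height exceeds $k$, choose a point of the last generation and remove its $k$-th ancestor together with all descendants of that ancestor. This splits the cluster into a top piece of height at most $k$ and further pieces of height exactly $k$. The pieces form a tree, and the first point of each piece lies within distance $k+1$ of the first point of the piece above it.

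Let $P_n$ be the weight of the configurations that can be split into such a tree of pieces of height $k$, with a given first point and at most $n$ further levels. Put $x_n:=t'|B(0,k+1)|P_n$. Then $P_0\le\phi_k(t')$ and, by~\eqref{eq_split}, $P_{n+1}\le\phi_k(t')\e^{x_n}$. Hence $x_0\le 1$ and $x_{n+1}\le\e^{x_n-1}$, so that $x_n\le1$ for all $n$. Adding the top piece gives $G(t')\le\e F_k(t')<\infty$. \qed

\subsection{Proof of Proposition~\ref{prop_low}}
Let $bz\le1/2$ and put $\Gamma(s):=1/(1-b(z-s))\in[1,2]$ for $s\in[0,z]$. Then
\begin{equation}\label{eq_Gamma}
b\int_s^z\Gamma(r)^2\,\dd r=\Gamma(s)-1\qquad\text{and}\qquad b\int_0^z\Gamma(r)\,\dd r\le\log2 .
\end{equation}

\subsubsection{A recursion for first-layer models}
A \emph{system} $\sigma$ consists of bounded Borel sets $A\subset H\subset\R^d\times[0,z]$ and a finite set $\xi\subset\R^d$ of \emph{seeds} with \emph{deadlines} $c_x\in(0,z]$. We require that $A$ does not meet $B_x\times[0,z]$ for any $x\in\xi$. Its partition function is
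$$
Z(\sigma):=\int\one\{\eta\subset H,\ \eta\text{ has no root in }A\}\prod_{x\in\xi}\min\big(c_x,\tau_x(\eta)\big)\,\m(\dd\eta)\in(0,\infty),
$$
where $\tau_x(\eta)$ is the earliest time of a point of $\eta$ located in $B_x$, or $\infty$ if there is none. Integrating out the times in~\eqref{eq_j} gives $j_V(\xi)=\e^{-z|V^+|}Z(\sigma_{V,\xi})$. Here $\sigma_{V,\xi}$ has $H=V^+\times[0,z]$, $A=(V\setminus\bigcup_{x\in\xi}B_x)\times[0,z]$ and $c_x=z$.

For $v=(y,s)$ with $s>0$, let $B_v^-:=B_y\times[0,s)$ and $B_v^+:=B_y\times(s,z]$. We use three operations on systems.
\begin{itemize}
\item $\sigma^v$ is obtained by removing $B_v^+$ from $A$.
\item $\sigma\setminus E$ is obtained by removing $E$ from both $H$ and $A$.
\item $\sigma\wedge v$ is obtained by replacing $c_x$ by $\min(c_x,s)$ for all seeds $x\in B_y$.
\end{itemize}
They define the non-negative quantities
$$
X(v;\sigma):=\log\frac{Z(\sigma^v)}{Z(\sigma)},\quad U(E;\sigma):=\log\frac{Z(\sigma)}{Z(\sigma\setminus E)},\quad W(v;\sigma):=\log\frac{Z(\sigma)}{Z(\sigma\wedge v)} .
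$$
Abbreviating $X=X(v;\sigma)$, $U=U(B_v^-;\sigma^v)$ and $W=W(v;\sigma^v)$, we set
$$
\rho(v;\sigma):=\e^{X-U},\qquad
\lambda(v;\sigma):=\begin{cases}\e^X(1-\e^{-U}),&v\in A,\\ \e^{X-W},&v\notin A.\end{cases}
$$
Thus $\rho$ is the relative weight for inserting a root at a point $v$ that is not within distance one of a seed. Similarly, $\lambda$ is the relative weight for inserting $v$ subject to the constraints of $\sigma$. We claim that
\begin{equation}\label{eq_rec}
X(v;\sigma)=\int_{A\cap B_v^+}\rho(w;\sigma_w)\,\dd w,\qquad U(E;\sigma)=\int_{H\cap E}\lambda(w;\hat\sigma_w)\,\dd w .
\end{equation}
Here $\sigma_w$ is obtained by removing from $A$ the part of $B_v^+$ earlier than $w$, and $\hat\sigma_w$ by removing from $H$ and $A$ the part of $E$ later than $w$. Both depend on $w$ only through its time $r$, so we also write $\sigma_r$ and $\hat\sigma_r$.

To see the first identity, decompose the configurations counted in $Z(\sigma_r)$ but not in $Z(\sigma)$ according to their latest root $w$ in $A$. By~\eqref{eq_split},
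$$
Z(\sigma_r)=Z(\sigma)+\int_{A\cap B_v^+\cap\{\text{time}<r\}}Z(\sigma_w)\rho(w;\sigma_w)\,\dd w .
$$
So $r\mapsto Z(\sigma_r)$ is absolutely continuous, and we integrate its logarithmic derivative. The second identity follows in the same way, by decomposing $Z(\hat\sigma_r)$ according to the latest point in $E$.

To treat $W$, let $\sigma_*$ be $\sigma$ without the seed $x$, and let $\sigma_{*,r}:=\sigma_*\setminus(B_x\times[0,r))$. Then $Z(\sigma)=\int_0^{c_x}Z(\sigma_{*,r})\,\dd r$, and therefore
\begin{equation}\label{eq_seed}
\frac{\partial}{\partial c_x}\log Z(\sigma)=\Big(\int_0^{c_x}\exp U\big(B_x\times[r,c_x);\sigma_{*,r}\big)\,\dd r\Big)^{-1}.
\end{equation}
Lowering the deadlines one at a time expresses $W$ as a sum of integrals of such terms.

Finally, let $\eta$ be counted in $Z(\sigma^v)$ and delete from it the descendants of $v$ in $\eta\cup\{v\}$. The remainder has no root in $A$, and the product over the seeds does not decrease. By~\eqref{eq_split} and Lemma~\ref{lem_G}(a), for $v=(y,s)$,
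\begin{equation}\label{eq_apriori}
\rho(v;\sigma),\ \lambda(v;\sigma)\le\e^{X(v;\sigma)}\le G(z-s)\le\Gamma(s).
\end{equation}
In particular, $X\le\log2$, and $U(E;\sigma)\le\log2$ for $E\subset B_y\times[0,z]$.

\subsubsection{Contraction}
Two systems \emph{agree on} $B(y,n)$ if their sets $H$ and $A$ coincide in $B(y,n)\times[0,z]$ and they have the same seeds and deadlines in $B(y,n)$. We write $\Delta$ for the difference of a quantity between two systems. Put $h:=\frac98\Gamma-1\in[\frac18,\frac54]$. Let $D_n$ be the smallest constant such that
$$
|\Delta X((y,s);\cdot)|\le D_nh(s)\qquad\text{and}\qquad|\Delta U(E;\cdot)|\le D_n
$$
for all $y$ and $s$, all Borel sets $E\subset B_y\times[0,z]$, and all pairs of systems that agree on $B(y,n)$. The sequence $D_n$ is non-increasing, and $D_0\le8\log2<6$.

Let $n\ge2$, put $D:=D_{n-2}$, and take two systems that agree on $B(y,n)$. Applying the same operation to both preserves agreement. Hence, for $w$ located in $B_y$ with time $r$, the quantities that enter $\rho$ and $\lambda$ in~\eqref{eq_rec} satisfy $|\Delta X|\le Dh(r)$ and $|\Delta U|\le D$. By~\eqref{eq_seed}, either $W=0$ in both systems or $|\Delta\log W|\le D$.

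Using~\eqref{eq_apriori}, we get $|\Delta\rho|\le\Gamma(r)(h(r)+1)D=\frac98\Gamma(r)^2D$. By~\eqref{eq_rec} and~\eqref{eq_Gamma},
$$
|\Delta X((y,s);\cdot)|\le\tfrac98(\Gamma(s)-1)D=\big(h(s)-\tfrac18\big)D\le0.9\,h(s)D .
$$
For $\lambda$, interpolate linearly between the two systems, in the variables $(X,U)$ if $w\in A$ and in $(X,\log W)$ otherwise. The derivative along the interpolation is bounded by
$$
\Gamma(r)\big((1-\e^{-U})h(r)+\e^{-U}\big)D\qquad\text{or}\qquad\Gamma(r)\e^{-W}\big(h(r)+W\big)D,
$$
respectively. Both are at most $\frac54\Gamma(r)D$. Thus $|\Delta U(E;\cdot)|\le\frac54(\log2)D\le0.9\,D$, and we conclude that
\begin{equation}\label{eq_D}
D_n\le6\cdot0.9^{\lfloor n/2\rfloor}.
\end{equation}

\subsubsection{Quasilocality of the specification}
For $x\in V$ at distance larger than one from $\xi$ we have
$$
\frac{j_V(\xi\cup\{x\})}{j_V(\xi)}=\int_0^z\rho\big((x,s);\sigma_{V,\xi}\big)\,\dd s,
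$$
and for other $x$ the ratio vanishes. If we change $V$ and $\xi$ outside $B(x,n+1)$, then the logarithm of the integral changes by at most $\frac94D_n$.

For $\xi\subset\Lambda$, the quotient $j_V(\xi\cup\omega'_{V\setminus\Lambda})/j_V(\omega'_{V\setminus\Lambda})$ is a product of $|\xi|$ such ratios, and it vanishes unless $|\xi|$ is below a bound depending only on $\Lambda$. By~\eqref{eq_D}, it converges as $V\uparrow\R^d$, uniformly in $\xi$ and $\omega'$. Let $\gamma'_\Lambda(\cdot|\omega')$ be the probability measure whose density in $\Lambda$ is proportional to the limit and which equals $\omega'$ outside $\Lambda$. The finite-volume kernels are consistent and are versions of $\mu'_z(\,\cdot\,|\FF_{V\setminus\Lambda})$. Hence $\gamma'$ is consistent, and by martingale convergence it is a specification for $\mu'_z$. The stated bound follows from~\eqref{eq_D}. \qed

\subsection{Proof of Proposition~\ref{prop_sub}}
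Let $K:=\int_0^zG(t)\,\dd t<\infty$. Splitting off the root located at $x$ and its descendants in~\eqref{eq_j} gives $j_V(\xi\cup\{x\})\le Kj_V(\xi)$. This is~\eqref{eq_stable} for local functions $h$, and the general case follows by a monotone-class argument.

A configuration in $V^+\times[0,z]$ without roots in $V$ splits into roots located in $V^+\setminus V$ and their clusters. Hence $j_V(\emptyset)\le\exp(-z|V^+|+K|V^+\setminus V|)$, which gives $\psi(z)=z$.

It remains to show that the empty configuration is good. For finite $\xi$, let
$$
J(\xi):=\int_{[0,z]^\xi}\m\big(\eta\subset\R^d\times[0,z]\colon\text{the roots of }\eta\cup(\xi,s)\text{ are the points of }(\xi,s)\big)\,\dd s .
$$
Let $J_R(\xi)$ be the same integral with $\eta$ located in $B(0,R)$. Then $J_R(\xi)\uparrow J(\xi)\le K^{|\xi|}$ and $J(\emptyset)=1$. Let $\xi\subset\Lambda\subset B(0,R)$, let $r>R+3$ and $V\supset B(0,r)$, and let $\zeta\in\Omega'$ be contained in $V\setminus B(0,r)$. We claim that
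\begin{equation}\label{eq_sandwich}
(1-\delta)J_R(\xi)\le\frac{j_V(\xi\cup\zeta)}{j_V(\zeta)}\le J(\xi),
\end{equation}
where $\delta$ is the fraction of $j_V(\zeta)$ contributed by configurations with a point located in $B(0,R+1)$. The upper bound follows by splitting off $\xi$ with its descendants. For the lower bound, combine a configuration counted in $J_R(\xi)$ with a configuration for $\zeta$ that avoids $B(0,R+1)$.

In a configuration for $\zeta$, a point in $B(0,R+1)$ is the last point of a line of descent of $k:=\lfloor r-R-2\rfloor$ points, all located in $B(0,r)$. Split off the first of them with its descendants. As in Lemma~\ref{lem_G}(b), we get
$$
\delta\le|B(0,R+1)|\,b^{k-1}z^kG(z)^k/k! .
$$
This tends to zero as $r\to\infty$, uniformly in $V$ and $\zeta$. By~\eqref{eq_sandwich}, the conditional law in $\Lambda$ given $\zeta$ converges in total variation to the law proportional to $J(\xi)\,\m(\dd\xi)$, again uniformly in $V$ and $\zeta$. Letting $V\uparrow\R^d$ gives~\eqref{eq_good}. \qed

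\subsection{Proof of Proposition~\ref{prop_conv}}
\subsubsection{Advancing a line of descent}
The \emph{rank} of a point is its position in the order of times. All sets of configurations in this part depend only on the sequence $(y_1,\dots,y_n)$ of locations, listed by rank. For times in $(0,t]$, the weight of such a set is computed with the measure $(t^n/n!)\,\dd y_1\cdots\dd y_n$, which is invariant under permutations. For clusters of $(0,0)$, the point $(0,0)$ takes part in the genealogy but has no rank.

An \emph{$(m,\ell)$-line} is a line of descent $w_1,\dots,w_\ell$ such that these points and the parent of $w_1$ all have ranks in $(m,3m/2]$. Since parents are earliest neighbors, no $w_i$ has a neighbor among the first $m$ points. To \emph{advance} the line means to move its points to any $\ell$ of the ranks $1,\dots,m+\ell$, keeping the relative order of the moved points and that of the other points.

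After advancing, $w_1$ is a root, and \emph{every other point is still later than its old parent}. Indeed, the only case to check is that of an unmoved point with a moved parent. Such a point had rank larger than $m$, so it now has rank larger than $m+\ell$.

\begin{lem}\label{lem_adv}
Let $E$ and $E'$ be sets of configurations. Suppose that every configuration in $E$ has at most $N$ points and contains an $(m,\ell)$-line all of whose advancements belong to $E'$. Then $\m(E)\le N2^{-\ell}\m(E')$.
\end{lem}
\begin{proof}
Let $E_S$ be the part of $E$ in which such a line occupies the set $S$ of ranks. Each of the $\binom{m+\ell}{\ell}$ choices of new ranks $S'$ defines a weight-preserving injection of $E_S$ into $E'$. In the image, $S'$ is the set of ranks of a connected component of the neighbor graph on the first $m+\ell$ points. So, for fixed $S$, a configuration of $E'$ lies in at most $N$ of the images. Summing over $S$ gives
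$$
\m(E)\le N\binom{\lfloor m/2\rfloor}{\ell}\binom{m+\ell}{\ell}^{-1}\m(E')\le N2^{-\ell}\m(E').\qedhere
$$
\end{proof}

\begin{lem}\label{lem_scale}
For every $a\ge1$ there is $\alpha\in(0,1)$ such that the following holds for all large $k$. Let $v_1,\dots,v_k$ be a line of descent with ranks at most $k^a$. Then, for some $m$ and some $\ell\ge\alpha\sqrt k$, there is an $(m,\ell)$-line among the first $\ell/\alpha$ of these points, and it does not contain $v_1$. The same holds with ``last'' in place of ``first''.
\end{lem}
\begin{proof}
Group the points according to the interval $[(5/4)^j,(5/4)^{j+1})$ that contains their rank. This cuts the line into at most $C\log k$ consecutive blocks, with $C=C(a)$. Number the blocks starting from the chosen end, let $n_i$ be the number of points in the first $i$ blocks, and put $\tilde n_i:=\max(n_i,\sqrt k)$.

The sequence $\tilde n_i$ grows from $\sqrt k$ to $k$. Hence there is $i$ with $\tilde n_{i+1}\ge(1+c)\tilde n_i$, where $c:=\e^{1/(2C)}-1$. The corresponding block has $\ell+1:=n_{i+1}-n_i\ge c\,\tilde n_i$ points. Thus $\ell+1\ge c\sqrt k$ and $n_{i+1}\le(1+1/c)(\ell+1)$. For large $k$, the ranks in this block lie in an interval $(m,3m/2]$. Omitting the earliest point of the block gives the required line.
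\end{proof}

\subsubsection{Regularity bounds the gain from one root}
For $u\in\Z^d$ we consider the \emph{cell} $Q_u:=\kappa(u+[-\frac12,\frac12)^d)$. If $\|u-u'\|_\infty\le1$, then all points of $Q_u$ and $Q_{u'}$ are within distance one of each other. For large $L$, let
$$
V=V_L:=\bigcup_{\|u\|_\infty\le L}Q_u,\qquad t:=\min(z,L^{d+2}),\qquad N:=L^{2d+3}.
$$
The \emph{depth} of a cell in $V$, and of the points in it, is $\dep(u):=L+1-\|u\|_\infty$. A point of depth $r$ is at distance at least $\kappa(r-1)$ from $V^c$.

Let $\PP$ be the law of the Poisson process in $V^+\times[0,t]$. Let $q_\emptyset$ be the probability that there is no root in $V$. Let $q(E)$ be the probability that there is exactly one root in $V$ and that it is located in $E$. Since $q_\emptyset\ge\e^{-t|V^+|}$ and $t|V^+|=o(N)$, the Poisson tail bound gives
\begin{equation}\label{eq_N}
\PP(\text{more than }N\text{ points})\le\e^{-N}=o(q_\emptyset).
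\end{equation}

For finite $z$ we have $t=z$. For $z=\infty$ we need to control the truncation. Order the cells of $V$ along a nearest-neighbor path, and precede them by an adjacent cell outside $V$. Let $M=(2L+1)^d+1$ be the number of these cells. Suppose that, up to time one, each of them receives one point, in this order, and that $V^+$ receives no other point. Then there is no root in $V$. Hence
\begin{equation}\label{eq_snake}
q_\emptyset\ge\e^{-|V^+|}\kappa^{dM}/M!\ge\e^{-L^{d+1}}\qquad\text{if }z=\infty .
\end{equation}
Moreover, $T(\Pi_t)$ and $T(\Pi_\infty)$ agree in $V$ unless some cell is still empty at time $t$. This has probability at most $M\exp(-\kappa^dL^{d+2})=o(q_\emptyset)$. So, in all cases, replacing $t$ by $z$ changes $q_\emptyset$ and $q(\cdot)$ by $o(q_\emptyset)$, uniformly.

\begin{lem}\label{lem_gain}
Under the assumptions of Proposition~\ref{prop_conv}, for every $\eps>0$ there is $C$ such that, for all large $L$ and all cells in $V$,
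\begin{equation}\label{eq_gain}
q(Q_u)\le L^C\e^{\eps\dep(u)}q_\emptyset .
\end{equation}
\end{lem}
\begin{proof}
If $\mu'_z$ is locally stable, apply~\eqref{eq_stable} to $h(x,\omega')=\one\{x\in Q_u,\ \omega'_V=\emptyset\}$. This gives $q(Q_u)\le(K\kappa^d+o(1))q_\emptyset$. So assume that the empty configuration is good.

\emph{Cells near the boundary.} Let $\dep(u)=r$, and take a configuration with at most $N$ points whose only root in $V$ lies in $Q_u$. Insert $r$ new points with the ranks $1,\dots,r$, one in each cell of a straight path that starts just outside $V$ and ends next to $Q_u$. The result has no root in $V$. It determines the original configuration and the new points, and the weight is multiplied by at least $(t\kappa^d/(N+r))^r$. Together with~\eqref{eq_N}, this shows that for each fixed $r$ there is $C(r)$ with
\begin{equation}\label{eq_bdry}
q(Q_u)\le L^{C(r)}q_\emptyset\qquad\text{whenever }\dep(u)\le r .
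\end{equation}

\emph{Cells in the bulk.} Let $\Lambda_u:=B(\kappa u,1/2)$. This ball contains $Q_u$, and it contains at most one point of any $\omega'\in\Omega'$. The ball $\Lambda_0$ is covered by the $2d$ balls $\Lambda_e$, where $e$ runs through the signed unit vectors. Indeed, for $y\in\Lambda_0$ choose $e$ with $\langle y,e\rangle\ge|y|/\sqrt d=2\kappa|y|$. Then $|y-\kappa e|^2\le|y|^2-4\kappa^2|y|+\kappa^2$, and this convex function of $|y|$ is at most $1/4$ at both ends of $[0,1/2]$.

Consequently, the events $A_e:=\{\text{no point in }\Lambda_0\setminus\Lambda_e\}$ cover $\Omega'$. Apply~\eqref{eq_good} to $\Lambda_0$ and $A_e$. By symmetry, the limit $\beta$ does not depend on $e$, and so $\beta\ge1/(2d)$.

Put $f(u):=q_\emptyset+q(\Lambda_u)$. Computed with $z$ in place of $t$, this is the probability that $\mu'_z$ has no point in $V\setminus\Lambda_u$. Averaging~\eqref{eq_good} over this event and using translation invariance, we see that both
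$$
\frac{q_\emptyset+q(\Lambda_u\cap\Lambda_{u+e})}{f(u)}\qquad\text{and}\qquad\frac{q_\emptyset+q(\Lambda_u\cap\Lambda_{u+e})}{f(u+e)}
$$
are arbitrarily close to $\beta$ once $L$ and the depths of $u$ and $u+e$ are large enough. The numerators are equal and $\beta>0$. Hence there is $r_0$ such that, for large $L$, we have $f(u)\le\e^\eps f(u+e)$ whenever both depths are at least $r_0$.

From a cell $u$ of larger depth, walk straight outwards to a cell $u'$ of depth $r_0$. Then $q(Q_u)\le f(u)\le\e^{\eps\dep(u)}f(u')$. The ball $\Lambda_{u'}$ is covered by a bounded number of cells of bounded depth, so~\eqref{eq_bdry} completes the proof.
\end{proof}

\subsubsection{Holes contain no deep points}
Call a point \emph{deep} if its depth is at least $L/2$. We show that~\eqref{eq_gain} implies
\begin{equation}\label{eq_nodeep}
\PP(\text{no root in }V,\text{ some deep point})=o(q_\emptyset).
\end{equation}
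By~\eqref{eq_N} we may assume that there are at most $N$ points. Let $k:=\lfloor\kappa L/4\rfloor$, and follow the ancestors of a deep point until they first leave $V$. This gives a line of descent that begins with points $v_1,\dots,v_k$, where $v_1$ is outside $V$, the others are in $V$, and $v_i$ has depth at most $i/\kappa$.

Apply Lemma~\ref{lem_scale} with $a=2d+4$, so that $\alpha$ depends only on $d$. We find an $(m,\ell)$-line in $V$ with $\ell\ge\alpha\sqrt k$ whose points have depth at most $\ell/(\alpha\kappa)$. Each of its advancements has exactly one root in $V$, namely the first point of the line. By Lemma~\ref{lem_adv}, summing over $m\le N$ and over $\ell$, the probability in~\eqref{eq_nodeep} is at most
$$
o(q_\emptyset)+N^2\sum_{\ell\ge\alpha\sqrt k}2^{-\ell}\sum_{u\colon\dep(u)\le\ell/(\alpha\kappa)}q(Q_u).
$$
Now use~\eqref{eq_gain} with $\eps=\alpha\kappa/2$. The last term is then at most $L^{C'}q_\emptyset\sum_{\ell\ge\alpha\sqrt k}(\sqrt\e/2)^\ell$, which is $o(q_\emptyset)$. This proves~\eqref{eq_nodeep}.

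If $z=\infty$, the probability of having no deep point is at most $\exp(-\kappa^dL^{d+2})$, which is $o(q_\emptyset)$ by~\eqref{eq_snake}. Together with~\eqref{eq_nodeep} this gives $q_\emptyset=o(q_\emptyset)$, a contradiction. Hence $z<\infty$ and $t=z$.

Put $I(r):=\int_0^zF_r(s)\,\dd s$. Take a configuration with no root in $V$ and no deep point, and add a point located in $Q_0$ together with a cluster lying within distance $k$ of it. The two parts lie in disjoint regions and contain no neighbors of each other. So~\eqref{eq_nodeep} gives $q(Q_0)\ge\frac12q_\emptyset\kappa^dI(k)$. Comparing with~\eqref{eq_gain}, in which $\eps$ is arbitrary, we obtain
\begin{equation}\label{eq_I}
I(r)\le\e^{o(r)}\qquad\text{as }r\to\infty .
\end{equation}

\subsubsection{Finiteness of the cluster weight}
We deduce from~\eqref{eq_I} that $\phi_k:=\phi_k(z)$ decays exponentially. Clusters of height $k$ are located in $B(0,k)$. So, for large $k$, those with more than $N:=k^{d+1}$ points have weight at most $\e^{-k}$.

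In any other cluster of height $k$, take a line of descent $v_1,\dots,v_k$ with $v_i$ in generation $i$. Lemma~\ref{lem_scale}, with $a=d+1$, gives an $(m,\ell)$-line with $\ell\ge\alpha\sqrt k$ among the last $\ell/\alpha$ of these points. Let $w$ be its first point. The descendants of $w$ lie within distance $\ell/\alpha$ of $w$, because there are only $k$ generations. Deleting $w$ and its descendants leaves a cluster of $(0,0)$ whose height lies in $[k-\ell/\alpha,k]$.

Now advance the line. The remaining cluster consists of unmoved points, so it keeps its height. The old descendants of $w$ still form a cluster of $w$, because each is still later than its old parent. Lemma~\ref{lem_adv} and~\eqref{eq_split} give
$$
\phi_k\le\e^{-k}+N^2|B(0,k)|\sum_{\ell\ge\alpha\sqrt k}2^{-\ell}I(\ell/\alpha)\sum_{k-\ell/\alpha\le j\le k}\phi_j ,
$$
where $\phi_j:=0$ for $j<0$. By~\eqref{eq_I}, for large $k$ we have $I(\ell/\alpha)\le\e^{\ell/4}$ in this sum. With $M_k:=\max_{j\le k}\e^{\alpha j/4}\phi_j<\infty$, it follows that, for large $k$,
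$$
\e^{\alpha k/4}\phi_k\le1+(k+1)N^2|B(0,k)|\,M_k\sum_{\ell\ge\alpha\sqrt k}(\sqrt\e/2)^\ell\le1+M_k/2 .
$$
Hence $M_k\le\max(M_{k-1},2)$ for large $k$. So $M_k$ is bounded, and $G(z)=\sum_k\phi_k<\infty$. \qed

\subsection{Proof of Proposition~\ref{prop_crit}}
For $u\in\Z^\nu$, let $C_u:=\pr^{-1}\big(\kappa(u+[-\frac12,\frac12)^\nu)\big)$. We first check that
\begin{equation}\label{eq_step}
|B_y\cap C_{u'}|\ge p_\nu b\qquad\text{whenever }y\in C_u\text{ and }\|u-u'\|_\infty\le1 .
\end{equation}
For $\nu=d$ we have $C_{u'}\subset B_y$. For $\nu=2<d$, the projection of a uniform point of $B_0$ has density $\frac d{2\pi}(1-|x|^2)^{d/2-1}$. This is at least $d/(2\pi\e)$ for $|x|^2\le8\kappa^2=2/d$, and the square $\pr(C_{u'})-\pr y$ has area $1/(4d)$ and lies in this disc.

Consider chains of $n$ points that start from a neighbor of a given point, visit a prescribed sequence of adjacent cells in steps of length at most one, and have increasing times in a prescribed window of length $\theta$. By~\eqref{eq_step}, their weight is at least
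\begin{equation}\label{eq_chain}
(p_\nu b\theta)^n/n!\ge(p_\nu b\theta/n)^n .
\end{equation}

Fix $k\ge1$ and a starting point in $C_0$ with time at most $\delta2^{-k}$. Call $0\in\Z^\nu$ the center of level $k$. A center $u$ of level $j\ge1$ gives rise to the $2^\nu$ centers $u+2^{j-1}Re$ of level $j-1$, where $e\in\{-1,1\}^\nu$. For $j=k,\dots,1$, join the point already placed at $u$ to each of these centers by a chain through the cells $C_{u+ie}$, $1\le i\le2^{j-1}R$, with times in $(\delta2^{-j},\delta2^{1-j}]$.

Chains of the same level use disjoint cells, and different levels use disjoint time windows. There are $2^{\nu(k-j+1)}$ chains at level $j$. By~\eqref{eq_chain}, the negative logarithm of the weight of this backbone is at most
$$
2^{\nu k}R\sum_{j\ge1}2^{-(\nu-1)(j-1)}\log\frac{2^{2j-1}R}{p_\nu b\delta}\le2^{\nu k}\cdot2R\log\frac{8R}{p_\nu b\delta},
$$
where we used $\nu\ge2$.

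To the point placed at each of the $2^{\nu k}$ centers $u$ of level zero, attach a translate of a cluster counted in $F^{(\nu)}(R,t)$, with times in $(\delta,\delta+t]$. These clusters project into the disjoint boxes $\kappa(u+(-R,R)^\nu)$. The union of all pieces is a cluster of the starting point. By~\eqref{eq_crit}, such unions have weight at least $\exp(c2^{\nu k})$, with $c>0$ independent of $k$. Starting from $(0,0)$ and letting $k\to\infty$ gives $G(t+\delta)=\infty$.

For $\nu=d$, the construction is located in $V_L$ with $L=2^kR$. We obtain the starting point as the end of a straight chain that begins just outside $V_L$ and has times in $(0,\delta2^{-k}]$. Such chains have weight $\e^{-O(L\log L)}$, and the resulting configuration has no root in $V_L$. Hence
$$
\mu'_{t+\delta}(\text{no point in }V_L)\ge\exp\big(-(t+\delta)|V_L^+|+c(L/R)^d-O(L\log L)\big),
$$
and so $\psi(t+\delta)<t+\delta$. \qed

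\subsection{Proof of Propositions~\ref{prop_cond} and~\ref{prop_dim}}
\begin{proof}[Proof of Proposition~\ref{prop_cond}]
Every configuration located in $[-\kappa,\kappa]^d$ is a cluster of $(0,0)$, so $F^{(d)}(2,t)=\exp((2\kappa)^dt)$. Thus~\eqref{eq_crit} holds for large $t$, and $\zc<\infty$.

Let $z>\zc$ and write $z=t+\delta$ with $t>\zc$ and $0<b\delta\le1$. Fix $\eps>0$ and put $k:=\lceil\eps n/\log n\rceil$, so that $\log k!=(\eps+o(1))n$. Let $\tilde g_n$ be the contribution to $g_n$ of the clusters of height at least $k$. Lemma~\ref{lem_G}(b), applied at $\zc\e^{-\eps/2}$, gives
$$
\tilde g_n\zc^n\le\e^{-\eps n/2+o(n)} .
$$
Since $\zc$ is the radius of convergence of $G$, there are infinitely many $n$ with $g_n\zc^n\ge\e^{-\eps n/4}$. For large such $n$, and $R:=\lceil k/\kappa\rceil+1$, we obtain
$$
\log F^{(d)}(R,t)\ge\log\big((g_n-\tilde g_n)t^n\big)\ge n\big(\log(t/\zc)-\eps/4\big)-\log2 .
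$$
The right-hand side of~\eqref{eq_crit} equals $(2\eps/\kappa+o(1))n$. So~\eqref{eq_crit} holds if $\eps$ is small enough, and Proposition~\ref{prop_crit} gives $\psi(z)<z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_dim}]
The lower bound is Lemma~\ref{lem_G}(a). For the upper bound, fix $\eps\in(0,1)$ and put $t:=(1+\eps)/b$ and $\delta:=\eps/b$. Let $R:=1+\lceil4\sqrt{n(1+\log n)}\rceil$. Choose $n$, independently of $d$, so large that
\begin{equation}\label{eq_n}
n\log(1+\eps)-\log4>2R\log(64\pi\e R/\eps).
\end{equation}

Let $y_0:=0$ and, for $i=1,\dots,n$, obtain $y_i$ by adding an independent uniform point of $B_0$ to a uniformly chosen one of $y_0,\dots,y_{i-1}$. As $d\to\infty$, the increments have norms tending to one and inner products tending to zero, in probability. So, with probability tending to one, each $y_i$ has exactly one neighbor among $y_0,\dots,y_{i-1}$. On this event, the density of $(y_1,\dots,y_n)$ equals $1/(n!\,b^n)$.

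The expected number of increments that make up $y_i$ is $\sum_{j\le i}1/j\le1+\log n$. Each coordinate of an increment is centered with variance $1/(d+2)\le4\kappa^2$. By Chebyshev's inequality, the probability that some $\|\pr y_i\|_\infty$ exceeds $\kappa(R-1)$ is at most $8n(1+\log n)/(R-1)^2\le1/2$, where $\nu=2$.

Hence, for large $d$,
$$
F^{(2)}(R,t)\ge\frac{t^n}{n!}\cdot\frac{n!\,b^n}4=\frac{(1+\eps)^n}4 .
$$
By~\eqref{eq_n}, the criterion~\eqref{eq_crit} holds, and therefore $b\zc\le1+2\eps$.
\end{proof}

\end{document}
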